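\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\A{\mathbb A}
\def\uhp{\mathbb H}\def\Sp{{\rm Sp}}\def\GL{{\rm GL}}\def\SL{{\rm SL}}
\def\DM{{\rm DM}}\def\tr{\operatorname{tr}}\def\cD{\mathcal D}
\def\cS{\mathcal S}\def\cO{\mathcal O}\def\cU{\mathcal U}
\def\Tf{{\sf T}}\def\Ra{{\sf R}}\def\BG{{\sf G}}

\begin{document}
\title{Differential Siegel modular forms: Generators in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every genus and at every level, the holomorphic differential Siegel modular forms lie in a finitely generated module over the differential algebra of one theta constant. In level one they are all differential polynomials of bounded degree in this function, divided by one fixed denominator. For Igusa's group $\Gamma(4,8)$, finitely many forms and their derivatives generate all cusp forms of large weight, with no denominator, if and only if the genus is at most three.
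\end{abstract}
\maketitle

\section{Introduction}
By Igusa's fundamental lemma \cite{Ig64}, the scalar Siegel modular forms for $\Gamma(4,8)$ form the integral closure of the ring of theta constants. In particular, one denominator suffices to write all of them in terms of theta constants. For derivatives, Bertrand and Zudilin \cite{BZ} showed that modular functions generate a differential field of transcendence degree $2g^2+g$, see also \cite{Zu,Fo}. Cao, Movasati and Yau \cite{CMY} found $153$ meromorphic functions on $\uhp_2$ from which the derivatives of genus two modular forms can be computed. They ask for a generalization of Igusa's results giving generators for the algebra $\DM(\Gamma)$ of \emph{holomorphic} differential Siegel modular forms.

This algebra contains the components of all vector-valued modular forms, and already in genus two these form a ring which is not finitely generated (Grundh, see \cite{vdG}). The structure theorems in \cite{CGG,Wi} treat one representation at a time. The descriptions in \cite{CFG,CMY} cover all weights, with denominators depending on the weight. We show that one denominator works for all weights, in every genus, and we study when it can be removed.

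Throughout, $g\geq2$ and $\Gamma\subset\Sp(2g,\Z)$ has finite index. The definition of $\DM(\Gamma)$ is recalled in \S\ref{s2}. We write $\cD$ for the algebra $\DM(\Gamma(4,8))$ with half-integral weights allowed. A \emph{differential algebra} is a $\C$-algebra of functions on $\uhp_g$ closed under all $\partial/\partial\tau_{ij}$. For a theta function $\vartheta(\tau,z)$ with half-integral characteristic, let $R_\vartheta$ be the algebra generated by its Taylor coefficients at $z=0$. By the heat equation, this is the differential algebra generated by the single function $\vartheta(\tau,0)$ if $\vartheta$ is even, and by the $g$ functions $\partial_{z_i}\vartheta(\tau,0)$ if $\vartheta$ is odd. Let $R_\vartheta^{\leq d}$ consist of the polynomials of degree at most $d$ in the Taylor coefficients, and let $R\subset\cD$ be generated by all the $R_\vartheta$. The weight of a vector-valued form is written $\lambda=(\lambda_1\geq\dots\geq\lambda_g)\in\Z^g$. \emph{Large weight} means that $\lambda_g$ exceeds some constant, with no restriction on $\lambda_1-\lambda_g$.

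\begin{theorem}\label{main}
Let $\vartheta$ be any theta function with half-integral characteristic.
\begin{enumerate}
\item\label{m1} For every $\Gamma$ there are an integer $d$ and meromorphic functions $f_1,\dots,f_s$ on $\uhp_g$ such that $\DM(\Gamma)\subset\sum_iR_\vartheta^{\leq d}f_i$.
\item\label{m2} If $\Gamma$ contains the stabilizer of the characteristic of $\vartheta$, for instance if $\Gamma=\Sp(2g,\Z)$, then $\Delta\cdot\DM(\Gamma)\subset R_\vartheta^{\leq d}$ for some $d$ and some nonzero $\Delta\in R_\vartheta$.
\item\label{m3} Every scalar cusp form for $\Gamma(4,8)$ has a power $\psi$ with $\psi\cD\subset R$.
\item\label{m4} There is a finitely generated differential subalgebra of $\cD$ containing the components of all cusp forms of large weight if and only if $g\leq3$.
\item\label{m5} If $\Gamma=\Sp(2g,\Z)$, or if $\Gamma$ is the index six subgroup of $\Sp(4,\Z)$ in \cite{CMY}, then $\DM(\Gamma)$ has no such subalgebra.
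\end{enumerate}
\end{theorem}

The group of \cite{CMY} is the stabilizer of an odd characteristic. Thus its algebra $\DM(\Gamma)$ has no finite set of generators, even if derivations are allowed. Up to one fixed denominator, however, all its elements are differential polynomials in the two components of a theta gradient.

The paper is organized as follows. In \S\ref{s2} we recall the moduli space of enhanced abelian varieties and reduce to cusp forms of large weight. In \S\ref{s3} we write these forms in terms of the Taylor coefficients of finitely many theta series. This is a version of the basis problem, solved in level one by B\"ocherer \cite{Bo}, and we deduce it from Rallis' inner product formula. The main step is in \S\ref{s4}: an arbitrary theta series is expressed through products of copies of $\vartheta$ \emph{before} Taylor coefficients are taken, so that one identity serves all weights. This yields the denominators in \S\ref{s5}. In \S\ref{s6} we carry the argument to the boundary, and in \S\ref{s7} we find the obstructions, which come from the root lattices $A_2$ and $D_4$. Sums of squares of linear forms were used in a related way by Igusa \cite{Ig81} to show that the theta ring need not be normal.

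\section{A geometric set up}\label{s2}
Put $e(x)=\exp(2\pi ix)$, $q^T=e(\tr(T\tau)/8)$ and $T[\gamma]=\gamma^tT\gamma$.

\subsection{The moduli space $\Tf$}
We use coordinates $(A,S)\in\GL_g(\C)\times{\rm Sym}_g(\C)$ on the Siegel parabolic group $\BG$, with product $(A,S)(A',S')=(AA',S[A']+S')$. The group $\Sp(2g,\Z)$ acts on $\uhp_g\times\BG$ by
\[
\gamma(\tau,A,S)=(\gamma\tau,\ J^{-t}A,\ S-2A^tJ^{-1}cA),\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},\quad J=c\tau+d.
\]
The quotient $\Tf$ by $\Gamma$ is the moduli space of enhanced principally polarized abelian varieties with level $\Gamma$. We let $\DM(\Gamma)$ be its ring of regular functions. By Koecher's principle these are the $\Gamma$-invariant functions which are holomorphic in $\tau$ and regular on $\BG$. To define $\cD$ we adjoin $\det(A)^{1/2}$ and lift the action of $\Gamma(4,8)$ by the common multiplier of the theta constants.

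Restriction to the points $(\tau,1,0)$ is injective, because they are Zariski dense \cite[Theorem 15.14]{Fo}. We use it to regard elements of these algebras as functions on $\uhp_g$. The derivations $\partial/\partial\tau_{ij}$ are induced, up to constants, by the modular vector fields $\Ra_{ij}$. Together with the Lie algebra of $\BG$ they give an action of $\mathfrak{sp}_{2g}$ commuting with $\Sp(2g,\Z)$ and with the translations of $\tau$, see \cite{CMY,Fo}. Every $f\in\DM(\Gamma)$ has an expansion $\sum_{T\geq0}a_T(A,S)q^T$, and
\begin{equation}\label{der}
(\Ra_{ij}f)(\tau,A,0)=\sum_TT[A]_{ij}\,a_T(A,0)\,q^T.
\end{equation}
The \emph{support} of $f$ is the collection of the sets $\{T:a_T\neq0\}$ for all the translates of $f$ by $\Sp(2g,\Z)$. Neither $\BG$ nor $\Ra_{ij}$ enlarges it.

\subsection{Vector-valued modular forms}
Let $(\rho_\lambda,V_\lambda)$ be the representation of $\GL_g$ of highest weight $\lambda$. If $F(\gamma\tau)=\rho_\lambda(J)F(\tau)$ for $\gamma\in\Gamma$, then the components of $\rho_\lambda(A^t)F(\tau)$ belong to $\DM(\Gamma)$. We call them the components of $F$. They span the subalgebra of functions independent of $S$. If $F\neq0$ then $\lambda_g\geq0$ \cite{Fr}. For any $f\in\DM(\Gamma)$, the coefficients of the part of highest degree in $S$ lie in this subalgebra. Hence all $\GL_g$-types in $\DM(\Gamma)$ have $\lambda_g\geq0$.

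The following is a uniform version of Shimura's decomposition of nearly holomorphic forms \cite{Sh}.

\begin{prop}\label{proj}
Let $f\in\DM(\Gamma)$ and let $\chi$ be a scalar form for $\Gamma$ of weight $k>g$. Then $\chi f$ is a sum of derivatives of components of modular forms which have $\lambda_g\geq k$ and support contained in that of $\chi f$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the space of elements whose support is contained in that of $\chi f$, and which generate a $\BG$-module having only types with $\lambda_g\geq k$. It contains $\chi f$. Let $h\in\mathcal N$ have degree $d$ in $S$. Its $d$-fold derivatives in $S$ lie in $\mathcal N$, so they belong to a direct sum of spaces $W_i\subset\mathcal N$, each consisting of the components of one modular form.

The derivatives of $W_i$ span a quotient of the generalized Verma module induced from $W_i$. They lie in $\mathcal N$, since their types occur in $W_i\otimes{\rm Sym}({\rm Sym}^2\C^g)$. As $\lambda_g>g$, this Verma module belongs to the holomorphic discrete series and is irreducible. Therefore $d$-fold differentiation in $S$ is injective on its part of degree $d$. By equality of dimensions, it maps that part onto the $W_i$-valued symmetric $d$-linear forms in $S$. We can thus subtract derivatives of the $W_i$ from $h$ so as to lower its degree, and conclude by induction.
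\end{proof}

\subsection{Theta series}
Let $\varphi$ be a function on $M_{m\times g}(\Q)$ which is supported on a lattice and periodic under a lattice. Put
\begin{gather*}
\Theta_\varphi(\tau,z)=\sum_w\varphi(w)\,q^{w^tw}e(\tr w^tz),\qquad z\in M_{m\times g}(\C),\\
\widehat\Theta_\varphi=\det(A)^{m/2}\,e(\tr zSz^t)\,\Theta_\varphi(\tau,zA^t).
\end{gather*}
The span of the Taylor coefficients of $\Theta_\varphi$ is closed under $\partial/\partial\tau_{ij}$, by the heat equation. Suppose that $8\mid m$ and that $\varphi$ is \emph{$\Gamma$-invariant}, meaning that it is fixed by the closure of $\Gamma$ in the finite adelic Weil representation. Then the theta transformation formula says that the Taylor coefficients of $\widehat\Theta_\varphi$ lie in $\DM(\Gamma)$.

The theta function with characteristic $\epsilon,\delta\in\{0,1\}^g$, with its usual argument doubled, is
\[
\vartheta(\tau,z)=\sum_{u\in\epsilon+2\Z^g}e(u\cdot\delta/4)\,q^{u^tu}e(u\cdot z),
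\]
where $u$ and $z$ are rows. The Taylor coefficients of $\widehat\vartheta$ span a subspace of $\cD$ stable under the double cover of $\BG$. The $4^g$ functions $\vartheta$ span the same space as the theta series of the classes in $\Z^g/4\Z^g$.

\section{The basis problem}\label{s3}
For even $m$, a weight $\lambda$ with $\lambda_g>m/2$, a vector $v\in V_\lambda$ and $B\in M_{m\times g}(\C)$ with $B^tB=0$, put
\begin{equation}\label{harm}
\theta(\varphi,\lambda,B,v)=\sum_w\varphi(w)\,\rho_{\lambda-m/2}(w^tB)v\ q^{w^tw}.
\end{equation}
The polynomial $\rho_{\lambda-m/2}(w^tB)v$ is pluriharmonic and vanishes if $w$ has rank less than $g$. So \eqref{harm} is a cusp form of weight $\lambda$ for $\Gamma$ whenever $\varphi$ is $\Gamma$-invariant.

\begin{prop}\label{basis}
There are an integer $m$ divisible by $8$ and finitely many $\Gamma$-invariant functions $\varphi_i$ with the following property. For every $\lambda$ with $\lambda_g>m/2$, the series $\theta(\varphi_i,\lambda,B,v)$ span the cusp forms of weight $\lambda$ for $\Gamma$.
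\end{prop}
\begin{proof}
The group $\Gamma$ is a congruence subgroup. Let $K$ be its closure in $G(\A_f)$, where $G=\Sp_{2g}$. Let $\omega$ be the Weil representation of $G(\A)\times O_m(\A)$ for the definite form $|w|^2/8$, with $8\mid m$ and $m>4g+2$. Its matrix coefficients are integrable on $G(\A)$. For a cusp form $f$ and a Schwartz function $\Phi$, Rallis' formula \cite{Ra,Li} gives the norm of the theta lift:
\begin{equation}\label{rallis}
\int_{[O_m]}\Big|\int_{[G]}\theta_\Phi(x,h)\overline{f(x)}\,dx\Big|^2dh
=c\int_{G(\A)}\langle\omega(x)\Phi,\Phi\rangle\overline{\langle xf,f\rangle}\,dx,\qquad c>0.
\end{equation}

We first choose the finite part of $\Phi$, starting with $m=8g$. The stabilizer in $G(\A_f)$ of a line $\C\varphi$ is open, and it is compact by integrability. The intersection of all these stabilizers is trivial, so a finite intersection $K_1$ is contained in $K$. Let $\varphi_0$ be the tensor product of the corresponding unit vectors. Then $K_1$ acts on $\varphi_0$ by a character of finite order, and $|\langle\omega(x)\varphi_0,\varphi_0\rangle|<1$ outside $K_1$. By dominated convergence, a suitable tensor power $\varphi$ of $\varphi_0$ is fixed by $K_1$ and satisfies
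\begin{equation}\label{peak}
\int_{G(\A_f)\setminus K_1}|\langle\omega(x)\varphi,\varphi\rangle|\,dx<{\rm vol}(K_1).
\end{equation}
This fixes $m$ and $\varphi$ independently of $\lambda$.

Let $F\neq0$ be a cusp form of weight $\lambda$, and let $f$ be the function on $[G]$ attached to $F$ and a nonzero functional $\ell$ on $V_\lambda$. Let $\Phi_\infty$ be the Gaussian times $\ell(\rho_{\lambda-m/2}(w^tB)v)$, with $B$ of rank $g$ and $v\neq0$. By \cite{KV}, $f$ and $\Phi_\infty$ are corresponding vectors in two copies of the same holomorphic discrete series representation. For $\Phi=\Phi_\infty\otimes\varphi$, the right side of \eqref{rallis} is therefore a product of two factors. The first is the integral of the squared absolute value of a nonzero matrix coefficient. The second is an integral over $G(\A_f)$, which is nonzero by \eqref{peak}, since $f$ is fixed by $K_1$. Hence the theta lift is nonzero at some $h\in O_m(\A)$.

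There are finitely many classes $h_i$ modulo $O_m(\Q)$, $O_m(\mathbb R)$ and the stabilizer of $\varphi$, and $O_m(\mathbb R)$ only changes $B$. Let $\varphi_i$ be the average of $\omega(h_i)\varphi$ over $K$. We have shown that no nonzero $F$ is orthogonal to all the $\theta(\varphi_i,\lambda,B,v)$.
\end{proof}

\section{Products of theta functions}\label{s4}
Let $C:\Q^m\to\Q^{m'}$ satisfy $C^tC=1$, and put $L=C^{-1}(\Z^{m'})$. Write a matrix $u$ with $m'$ rows as $u=Cw+u'$, where $w=C^tu$. Then $u^tu=w^tw+u'^tu'$. The next statement is the mechanism behind the classical multiplication formulas for theta functions.

\begin{prop}\label{glue}
Let $\cU$ be a class in $M_{m'\times h}(\Z)$ modulo $n$. Let $b$ run over the finitely many cosets of $nL^h$ in $C^t\cU$. There are nonempty, pairwise disjoint sets $\cU_b$ with
\[
\cU=\coprod_b\{Cw+u':\ w\in b,\ u'\in\cU_b\}.
\]
For each $\tau_0\in\uhp_h$ there are polynomials $p_b$ such that the square matrix with entries $\sum_{u'\in\cU_b}p_{b'}(u')q^{u'^tu'}$ is invertible at $\tau_0$.
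\end{prop}
\begin{proof}
Two elements of $\cU$ have the same $u'$ exactly when their difference is in $nCL^h$. This gives the decomposition. The functions $\sum_{u'\in\cU_b}q^{u'^tu'}e(\tr u'^tz')$, taken at $\tau_0$, are nonzero Fourier series in $z'$ with disjoint supports. They are linearly independent, so some maximal minor of their Taylor coefficients is nonzero.
\end{proof}

Let $C_N:\Q^m\to\Q^{mN^2}$ be the map which repeats each coordinate $N^2$ times and divides by $N$. It satisfies $C_N^tC_N=1$, and its lattice $L$ is $N\Z^m$.

\begin{prop}\label{cramer}
Given $\vartheta$, $\varphi$ and $\tau_0\in\uhp_g$, there are an integer $m'$ and a finite identity
\[
\Delta(\tau)\,\Theta_\varphi(\tau,z)=\sum_b g_b(\tau)\,\Pi_b(\tau,z)
\]
with the following properties: $\Delta\in R_\vartheta$ and $\Delta(\tau_0)\neq0$; each $g_b$ is an $R_\vartheta$-linear combination of Taylor coefficients of $\Theta_\varphi$; and all Taylor coefficients of $\Pi_b$ lie in $R_\vartheta^{\leq m'}$.
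\end{prop}
\begin{proof}
Write $M=M_{m\times g}(\Z)$. Choose an even $N$ such that $\varphi$ is a function on $\frac2NM/2NM$. Apply Proposition \ref{glue} to $C=C_N$, $m'=mN^2$, $n=2$, and the class $\cU$ of matrices whose rows $u_i$ are all congruent to $\epsilon$. Since $C^t\cU=\frac2NM$, the series $\Theta_\varphi$ is a linear combination of the theta series $\Theta_b$ of the cosets $b$. Put
\[
\Pi_{b'}(\tau,z)=\sum_{u\in\cU}e\Big(\sum_iu_i\cdot\delta/4\Big)\,p_{b'}(u')\,q^{u^tu}e(\tr u^tCz).
\]
This is obtained from $\prod_{i=1}^{m'}\vartheta(\tau,y_i)$ by applying a differential operator in $y$ with constant coefficients and setting $y=Cz$. So its Taylor coefficients are in $R_\vartheta^{\leq m'}$.

The root of unity in the sum equals $e(N\sum_jw_j\cdot\delta/4)$, and depends only on the coset $b$ of $w$. By Proposition \ref{glue}, for $\tau$ near $\tau_0$ the functions $\Pi_b(\tau,\cdot)$ are a basis of the span of the $\Theta_b(\tau,\cdot)$. Let $\Delta$ be a maximal minor of their Taylor coefficients with $\Delta(\tau_0)\neq0$. Cramer's rule gives the identity near $\tau_0$, and hence everywhere.
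\end{proof}

\section{Universal denominators}\label{s5}
\subsection{An arbitrary group}\label{s51}
Let $m$ and $\varphi_i$ be as in Proposition \ref{basis}, and let $\chi\neq0$ be a scalar cusp form for $\Gamma$ of weight greater than $m/2$. By Proposition \ref{proj}, $\chi\DM(\Gamma)$ lies in the span of the derivatives of components of cusp forms with $\lambda_g>m/2$. By Proposition \ref{basis} and the heat equation, it lies in the span of the Taylor coefficients of the $\Theta_{\varphi_i}$. Apply Proposition \ref{cramer} to each $\varphi_i$ and multiply the denominators. For every $\tau_0$ we get
\begin{equation}\label{key}
\Delta\chi\cdot\DM(\Gamma)\subset\sum_{j=1}^sg_jR_\vartheta^{\leq d},
\qquad \Delta\in R_\vartheta,\quad\Delta(\tau_0)\neq0,
\end{equation}
where the $g_j$ belong to the algebra generated by $R_\vartheta$ and $\DM(\Gamma)$.

\subsection{The stabilizer of a characteristic}\label{s52}
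Let $\Gamma$ be the stabilizer of the characteristic of $\vartheta$. Suppose that $\widehat\vartheta$ gives the same function of $z$ at $(\tau,A,S)$ and at $(\tau',A',S')$. The translations preserving the zero divisor of this function form the period lattice. We thus obtain an isomorphism of principally polarized abelian varieties respecting the symmetric theta divisors. This means that $(\tau',A')=(\gamma\tau,J^{-t}A)$ for some $\gamma\in\Gamma$.

Since $\gamma$ multiplies $\widehat\vartheta$ by a constant, comparison of the factors $e(zSz^t)$ shows that $\gamma(\tau,A,S)=(\tau',A',S')$. So every element of $\DM(\Gamma)$ is constant on the fibres of the map defined by $R_\vartheta$ on the double cover of the variety $\Tf$ of level $(4,8)$. It therefore belongs to the fraction field of $R_\vartheta$. Clearing the denominators of the finitely many $g_j$ in \eqref{key} gives $\Delta'\DM(\Gamma)\subset R_\vartheta^{\leq d'}$ with $\Delta'\neq0$. Here $\Delta'\in R_\vartheta$, because $1\in\DM(\Gamma)$.

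\subsection{Igusa's group}\label{s53}
Let $\Gamma=\Gamma(4,8)$ and $X=\Gamma\backslash\uhp_g$, and let $X^*$ be the Satake compactification. By theorems of Igusa and Mumford, the theta constants define an injective morphism from $X^*$ to projective space which is an embedding on $X$, see \cite{Ig64,FS}. Hence the cusp forms $f$ which are homogeneous polynomials of even degree in the theta constants have no common zero on $X$. Fix such an $f\neq0$.

We claim that $\cD[1/f]=R[1/f]$. By the embedding theorem, $R[1/f]$ contains all scalar forms on the affine variety $X_f$. Theta functions of order four embed every abelian variety, so the matrix of their gradients at $z=0$ has rank $g$. Thus the gradients generate the Hodge bundle twisted by the square root of its determinant. Taking tensor powers and direct summands, we see that $R[1/f]$ contains the components of all vector-valued forms on $X_f$. Finally, the matrix $(\Ra_{ij}f/f)$ is a nonzero multiple of $S$ plus a function of $(\tau,A)$. Induction on the degree in $S$ proves the claim.

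The ideal $\mathfrak c=\{h\in\cD:h\cD\subset R\}$ is stable under the double cover of $\BG$. Take a power of $f$ for $\chi$ in \eqref{key}. By the claim, a power of $f$ multiplies all the $g_j$ into $R$. Also $f\cD$ lies in the $R$-span of $\DM(\Gamma)$, since a theta constant times a form of half-integral weight has integral weight. Hence $f^a\Delta\in\mathfrak c$ for some $a$.

Since $\tau_0$ is arbitrary, the zero set of $\mathfrak c$ in $\operatorname{Spec}\cD[1/f]$ contains no full fibre over $X_f$. The fibres are orbits, so this zero set is empty, and a power of $f$ lies in $\mathfrak c$. By the Nullstellensatz on $X^*$, every scalar cusp form has a power in $\mathfrak c$.

\section{The boundary}\label{s6}
We keep $\Gamma=\Gamma(4,8)$. Let $Z_r\subset X^*$ be the union of the boundary components of genus at most $g-r$; it is empty for $r>g$. We use the standard theory of compactifications \cite{FC}. Let $\pi:\bar X\to X^*$ be a smooth projective toroidal compactification whose boundary $D$ has simple normal crossings. After a barycentric subdivision, each $D_r=\pi^{-1}(Z_r)$ is a divisor, which we take to be reduced.

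Any finite set of elements of $\DM(\Gamma)$ consists of sections of one automorphic vector bundle, whose fibre is a finite-dimensional space of functions on $\BG$. We use its canonical extension to $\bar X$. The order of vanishing along the component of $D$ given by a ray with primitive generator $y$ is the minimum of $\tr(Ty)/8$ over the support. Let $\cS_k$ be the span of the components of all cusp forms with $\lambda_g\geq k$.

\subsection{Division and relations}
\begin{prop}\label{div}
Let $f_1,\dots,f_s$ be scalar forms of the same weight whose common zeros lie in $Z_r$, and let $k_1$ be given. There are $k_2$ and $N$ such that the components of every form with $\lambda_g\geq k_2$ which vanishes along $D+ND_r$ lie in $\sum_if_i\cS_{k_1}$.
\end{prop}
\begin{proof}
Let $Y\to\bar X$ be the flag bundle of the Hodge bundle. Forms of weight $\lambda$ are the sections of a line bundle $L_\lambda$ on $Y$. The Hodge bundle is nef \cite{Ka} and its determinant is big. So $L_\lambda$ is nef and big if $\lambda_1>\dots>\lambda_g>0$. Moreover $K_Y+D=L_\kappa$ with $\kappa=(2,4,\dots,2g)$. Thus cusp forms are the sections of $K_Y+L_{\lambda-\kappa}$.

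Let the $f_i$ be sections of $H$, let $\mathfrak a$ be the ideal they generate, and fix $d>\dim Y+1$. Skoda's division theorem \cite[Theorem 9.6.31]{La} implies the following. If $E$ is nef and big, then every section of $\cO(K_Y+dH+E)\otimes\mathfrak a^d$ is of the form $\sum f_iF_i$, with $F_i$ sections of $K_Y+(d-1)H+E$. Choose $N$ with $\cO(-ND_r)\subset\mathfrak a^d$, and take $E=L_{\lambda-\kappa}-dH$. This is nef and big once $\lambda_g$ exceeds a constant.
\end{proof}

\begin{prop}\label{rel}
Let $Z$ be an effective divisor supported on $D$, let $\xi\in X^*$, and let $(f_{\nu0},\dots,f_{\nu s})_\nu$ be any family of tuples in $\DM(\Gamma)$. Suppose that there are holomorphic germs $c_0=1,c_1,\dots,c_s$ at $\xi$ such that $\sum_jc_jf_{\nu j}$ vanishes along $Z$ near $\pi^{-1}(\xi)$ for all $\nu$. Then there are scalar forms $\psi_j$ of the same weight, with $\psi_0(\xi)\neq0$, such that $\sum_j\psi_jf_{\nu j}$ vanishes along all of $Z$ for all $\nu$.
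\end{prop}
\begin{proof}
Express the $f_{\nu j}$ in local frames at the generic point of a component $E$ of $Z$. The resulting vectors generate a submodule of $\cO_{\bar X,E}^{s+1}$, which is finitely generated. So the vanishing conditions for finitely many $\nu$ imply all the others, whether the $c_j$ are algebraic or analytic. The sheaf of solutions is therefore the kernel of a morphism $\cO_{X^*}^{s+1}\to\pi_*(\mathcal V|_Z)$ for some vector bundle $\mathcal V$. This kernel is coherent and commutes with analytification. After a twist by a high power of the ample bundle of scalar forms, global sections generate its analytic stalk at $\xi$. One of them has $\psi_0(\xi)\neq0$.
\end{proof}

\subsection{Theta series near a boundary point}
We need one arithmetic fact. \emph{Every positive definite integral matrix $M$ of size $r\leq3$ equals $v^tv$ for a primitive integral matrix $v$}, that is, one whose rows generate $\Z^r$. Indeed, by Selling reduction \cite{CS}, in a suitable basis the quadratic form is $\sum_{0\leq i<j\leq r}p_{ij}(x_i-x_j)^2$, with $x_0=0$ and integers $p_{ij}\geq0$. The graph of the nonzero $p_{ij}$ is connected, since $M$ is definite. Hence the linear forms which occur generate all integral linear forms.

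\begin{prop}\label{local}
Let $1\leq r\leq\min(g,3)$, let $\xi$ be a point of the standard boundary component of genus $h=g-r$, and let $N\geq0$. Let $F_\nu$ run over the components of all the series in Proposition \ref{basis}. There are a scalar form $\chi$ with $\chi(\xi)\neq0$, elements $f_1,\dots,f_s\in\DM(\Gamma)$, holomorphic germs $c_1,\dots,c_s$ at $\xi$, and elements $P_{\nu j}\in R\cap\DM(\Gamma)$, such that for all $\nu$
\[
\chi F_\nu-\sum_jc_jf_jP_{\nu j}
\]
vanishes along $D+ND_r$ near $\pi^{-1}(\xi)$.
\end{prop}
\begin{proof}
Let $\tau_1$ be the upper left $h\times h$ block of $\tau$. Split matrices with $g$ columns as $u=(u_1,u_2)$, where $u_2$ has $r$ columns. The stabilizer $\Gamma_\xi$ consists of maps $\tau\mapsto\gamma\tau\gamma^t+B$, where
\begin{equation}\label{stab}
u\gamma=(u_1+u_2\beta,\ u_2\gamma_2),\qquad\det\gamma_2=1,
\end{equation}
and $\beta\equiv0$, $\gamma_2\equiv1$ modulo $4$. They act by $(A,S)\mapsto(\gamma A,S)$. Let $\Gamma_r$ be the group of these $\gamma_2$.

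The components of $D$ over $\xi$ correspond to integral matrices $y\geq0$ in the lower right $r\times r$ block, and those of $D_r$ to the definite ones. Let $M$ denote this block of an exponent $T$. If $M>0$ then $\tr(My)>0$, and $\tr(My)\geq r(\det M)^{1/r}$ for definite $y$. So there is a $\mu>0$ such that terms with $\det M>\mu$ can be ignored.

\emph{Step 1: elementary series.} Call a series elementary if it has the form
\[
H(\tau,z)=\sum_{u\equiv a\bmod4}\eta(\tau_1,u)\,q^{u^tu}e(\tr u^tCz),\qquad u\in M_{m'\times g}(\Z).
\]
Here $m'$ is even, $C^tC=1$, and $\eta$ is a polynomial in $u$ which is invariant under all substitutions \eqref{stab} and has coefficients holomorphic near $\xi$.

Let $\Pi(\tau,y)$ be the theta series of the class $a$. Its Taylor coefficients are in $R\cap\DM(\Gamma)$. The matrix of commuting operators $\nabla=(2\pi i)^{-1}\partial_y-2yS$ multiplies the term of $\widehat\Pi$ indexed by $u$ by $uA$. Hence
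\[
e(\tr zSz^t)\,H(\tau,zA^t)=\det(A)^{-m'/2}\,\eta(\tau_1,\nabla A^{-1})\widehat\Pi\,\big|_{y=Cz}.
\]
This is a finite combination of the functions $z^\alpha(\partial^{\alpha'}\widehat\Pi)(Cz)$. Its coefficients are $\Gamma_\xi$-invariant functions of $(\tau_1,A,S)$, and remain so after multiplication by $\det(A)^{m/2+1}$. They are germs at $\xi$ of sections of $\pi_*\mathcal V$ for an automorphic bundle $\mathcal V$. High twists of $\pi_*\mathcal V$ are globally generated. So if $\chi$ has sufficiently large weight, then $\chi$ times each coefficient has the form $\sum c_jf_j$.

\emph{Step 2: approximation.} Let $\varphi$ be one of the $\varphi_i$. For a set $I$ of $g$ rows put
\[
\Phi_I(\tau,z)=\sum_w\varphi(w)\det(w_I)\,q^{w^tw}e(\tr w^tz).
\]
We show that $\Phi_I$ is a finite sum of elementary series, up to terms with $\det M>\mu$. Only finitely many $\Gamma_r$-orbits of matrices $w_2$ with $0<\det(w_2^tw_2)\leq\mu$ occur in $\Phi_I$. It suffices to treat the part belonging to one orbit $w_2^0\Gamma_r$.

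Since $\varphi$ is $\Gamma$-invariant, $w^tw$ is integral on its support, and $\varphi(w\gamma)=\varphi(w)$ for the $\gamma$ occurring in $\Gamma_\xi$. Choose a primitive $v$ with $v^tv=(w_2^0)^tw_2^0$. Let $W'$ be the orthogonal complement of the columns of $w_2^0$. Let $C$ be the orthogonal sum of the isometry $w_2^0\mapsto v$ and the restriction of $C_{N'}$ to $W'$, with a zero coordinate added if necessary to make $m'$ even. Then $u_2^0=Cw_2^0$ is primitive, and
\[
L=w_2^0\Z^r\perp(N'\Z^m\cap W'),\qquad C^t\Z^{m'}=L^*.
\]
For sufficiently divisible $N'$, the function $w_1\mapsto\varphi(w_1,w_2^0)$ is a function on $(L^*/4L)^h$. So it is enough to approximate, for one coset $b$ in this group, the series
\begin{equation}\label{piece}
\sum_{w_2\in w_2^0\Gamma_r}\ \sum_{w_1\in b}\det(w_I)\,q^{w^tw}e(\tr w^tz).
\end{equation}

Choose a class $\cU\subset M_{m'\times h}(\Z)$ modulo $4$ with $b\subset C^t\cU$. By Proposition \ref{glue} there is a polynomial $p(\tau_1,u_1')$, with coefficients holomorphic near $\xi$, such that
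\begin{equation}\label{dual}
\sum_{u_1'\in\cU_{b'}}p(\tau_1,u_1')\,e(\tr(u_1'^tu_1'\tau_1)/8)=\delta_{bb'}.
\end{equation}
Choose a matrix $E$ with $Eu_2^0=1$, and put
\[
\tilde u_1=\det(Eu_2)\,u_1-u_2\operatorname{adj}(Eu_2)\,Eu_1.
\]
This is invariant under \eqref{stab}. If $u_2\in u_2^0\Gamma_r$, its component $\tilde u_1'$ orthogonal to the image of $C$ is $u_1'$.

By the Cauchy--Binet formula, integral matrices $u_2$ with $\det(u_2^tu_2)\leq\mu$ have only finitely many vectors of $r\times r$ minors. Let $\eta_0(u_2)$ be a polynomial in these minors which equals $1$ on the vector of $u_2^0$ and $0$ on the others. Consider the elementary series with $u_1\in\cU$, $u_2\equiv u_2^0\bmod4$ and
\[
\eta=\eta_0(u_2)\ p(\tau_1,\tilde u_1')\ \det\big((C^tu)_I\big).
\]
A nonzero term with $\det M\leq\mu$ has $u_2=u_2^0\gamma_2$ with $\gamma_2\in\SL_r(\Q)$. Since $u_2^0$ is primitive, the congruence forces $\gamma_2\in\Gamma_r$. By \eqref{dual}, the sum of these terms is exactly \eqref{piece}.

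\emph{Step 3: Taylor coefficients.} We have $\det(w^tB)=\sum_I\det(w_I)\det(B_I)$. Also $\tr zSz^t$ vanishes for $z=B\zeta$, because $B^tB=0$. Hence $\rho_\lambda(A^t)\theta(\varphi,\lambda,B,v)$ is the value at $z=0$ of
\[
\rho_{\lambda-m/2-1}\big((2\pi i)^{-1}\partial_z^tB\big)v\ \sum_I\det(B_I)\det(A)^{m/2+1}e(\tr zSz^t)\,\Phi_I(\tau,zA^t).
\]
Substitute the expressions from Steps 1 and 2. There are finitely many pairs $(\varphi_i,I)$, and the resulting $\chi$, $c_j$ and $f_j$ do not depend on $\lambda$, $B$ or $v$.
\end{proof}

\subsection{Removing the denominator}
Call a subset of $\cD$ \emph{bounded} if it lies in a finitely generated differential subalgebra. The scalar forms $\psi$ such that $\psi\cS_k$ is bounded for some $k$ are the homogeneous elements of an ideal $\mathfrak J$.

\begin{prop}\label{four}
The zero set of $\mathfrak J$ is contained in $Z_4$. If $g\leq3$, then $\cS_k$ is bounded for some $k$.
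\end{prop}
\begin{proof}
The zero set is stable under $\Sp(2g,\Z)$, whose metaplectic cover acts on $\cD$. It lies in $Z_1$ by \S\ref{s53}. Suppose that it lies in $Z_r$, with $r\leq\min(g,3)$. By Proposition \ref{div} there are $k_2>g$ and $N$ such that the components of the forms with $\lambda_g\geq k_2$ vanishing along $D+ND_r$ make up a bounded set.

Let $\xi$ be a point of the standard component of genus $g-r$. Propositions \ref{local} and \ref{rel} give scalar forms $\psi_j$, with $(\psi_0\chi)(\xi)\neq0$, such that every
\[
H_\nu=\psi_0\chi F_\nu-\sum_j\psi_jf_jP_{\nu j}
\]
vanishes along $D+ND_r$. Choose a scalar form $\chi'$ of weight at least $k_2$ with $\chi'(\xi)\neq0$. By Proposition \ref{proj}, the $\chi'H_\nu$ are sums of derivatives of elements of the bounded set above. Since $R$ is bounded, so is the set of all $\chi'\psi_0\chi F_\nu$. By Proposition \ref{basis}, $\chi'\psi_0\chi\in\mathfrak J$. Thus the zero set lies in $Z_{r+1}$, and the first assertion follows by induction.

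If $g\leq3$ the zero set is empty, and we apply Proposition \ref{div} with $D_r=0$.
\end{proof}

\section{Fourier coefficients of differential polynomials}\label{s7}
\subsection{Small spaces of coefficients}
Set $S=0$, so that Fourier coefficients are functions $a_T(A)$ on $\GL_g$ or its double cover. If $\gamma\in\SL_g(\Z)$ and $\tau\mapsto\gamma\tau\gamma^t$ belongs to $\Gamma$, then
\begin{equation}\label{equi}
a_{T[\gamma]}(A)=a_T(\gamma A).
\end{equation}
By Zariski density, $a_0$ is invariant under $\SL_g(\C)$.

By a \emph{rotation group} we mean a conjugate of $\{{\rm diag}(t,t^{-1},1,\dots,1)\}$. A space of functions of $A$ is \emph{small} if it is contained in a finite sum of weight spaces of rotation groups, acting by left translation. Let $\rho={\rm Sym}^j\otimes\det^k$. Each weight space of a rotation group in $\rho$ has dimension $O(j^{g-2})$. By the Peter--Weyl decomposition we get:

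\smallskip
$(*)$ \emph{The vectors $v$ for which all components of $\rho(A^t)v$ lie in a given small space form a subspace of dimension $o(\dim\rho)$ as $j\to\infty$, uniformly in $k$.}
\smallskip

Now fix finitely many generators of a differential algebra, and an exponent $T$. The coefficient of $q^T$ in a differential monomial is a sum over the finitely many decompositions $T=T_1+\dots+T_s$ into nonzero exponents. By \eqref{der}, each summand is the product of constant terms, a polynomial in the entries of the $T_i[A]$, and $s$ coefficients $a_{T_i}(A)$ of generators. If a rotation group fixes all the $T_i$, it fixes the first two factors, and there are finitely many choices for the rest. \emph{The contributions of such a decomposition therefore lie in a small space independent of the monomial.}

On the other hand, fix $j$ and finitely many definite exponents. For suitable arbitrarily large $k$, their coefficients in a cusp form of weight ${\rm Sym}^j\otimes\det^k$ can be prescribed freely, subject to the symmetries coming from $\Gamma\cap\GL_g(\Z)$. Indeed, summing the prescribed terms over this group gives a germ of a cusp form at the standard zero-dimensional cusp. By Serre vanishing, for suitable large $k$ the germ agrees with a global cusp form modulo any given power of the maximal ideal. A sufficiently high power does not affect the chosen coefficients.

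\subsection{The lattice $A_2$}\label{s72}
Each group in Theorem \ref{main}, part \ref{m5}, contains the translations by $v_iv_i^t$ for some basis $v_i$ of $\Z^g$. For the group of \cite{CMY}, its second and fourth generators give $v_1=(1,-1)^t$ and $v_2=(0,1)^t$. So all exponents have diagonal entries in $8\Z$ in this basis.

Let $T$ have all diagonal entries $8$, entries $T_{12}=T_{21}=4$, and zeros elsewhere. A semidefinite matrix with a zero diagonal entry has a zero row. So in every decomposition of $T$, one summand contains the whole upper $2\times2$ block. The rotation group of this block fixes all summands. Hence the coefficients of $q^T$ in a finitely generated differential subalgebra of $\DM(\Gamma)$ form a small space.

For even $j$ and suitable large even $k$, every ${\rm Aut}(T)$-invariant vector in ${\rm Sym}^j$ is the coefficient of $q^T$ in a cusp form of level one. The proportion of these vectors tends to $2/|{\rm Aut}(T)|$ as $j\to\infty$. By $(*)$, the subalgebra cannot contain the components of all these forms.

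\subsection{The lattice $D_4$}\label{s73}
Let $\Gamma=\Gamma(4,8)$ and $g\geq4$. The exponents are the integral semidefinite matrices. Let $T$ be the Gram matrix of $D_4\perp\Z^{g-4}$. In a decomposition of $T$, each of the last $g-4$ rows is carried by a single summand. Every integral semidefinite matrix of size four is a sum of matrices $x^tx$ with $x$ an integral row (Mordell and Ko, see \cite{CS}). So every decomposition can be refined to one of the form $T=\sum x_i^tx_i$.

An embedding of $D_4$ in $\Z^s$ uses exactly four coordinates. Hence there are three finest decompositions, given by the three orthonormal frames in $D_4^*$. Write them as $T=u_l^tu_l$, $l=1,2,3$. Each $u_l$ is a $g\times g$ matrix with primitive rows and determinant $\pm2$. Its kernel modulo $2$ is spanned by a vector $k_l\in D_4/2D_4$. Every other decomposition has a summand involving two rows of some $u_l$, and so is fixed by a rotation group.

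For $\gamma=1+2Y\in\SL_g(\Z)$ put $c_Y(A)=a_{T[\gamma]}(\gamma^{-1}A)$. By \eqref{equi} this depends only on $Y\in\mathfrak{sl}_g(\mathbb F_2)$. For an element of a given finitely generated differential subalgebra of $\cD$, we get
\[
c_Y=c^1_Y+c^2_Y+c^3_Y+c'_Y.
\]
Here $c^l_Y$ is the contribution of the decomposition given by $u_l\gamma$, and $c'_Y$ lies in a fixed small space.

We claim that $c^l_Y$ depends only on $u_lY$ modulo $2$. It is enough to show that, for a primitive row $x$ and any form in $\cD$, the function $a_{x^tx[\gamma]}(\gamma^{-1}A)$ depends only on $x\gamma$ modulo $4$. Congruent primitive rows are equivalent under the level four subgroup of $\SL_g(\Z)$. So by \eqref{equi} it suffices to compare two matrices $\gamma$ with the same row $x'=x\gamma$. The coefficient $a_{x'^tx'}$ is invariant under the stabilizer of $x'$ in that subgroup. This is Zariski dense in the stabilizer of $x'$ in $\SL_g(\C)$, and the claim follows.

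Choose linearly independent functionals $\ell_l$ on $\mathbb F_2^g$ with $\ell_l(k_l)=0$, and put $Y_l=k_l\ell_l$. Then $u_lY_l=0$. Hence
\begin{equation}\label{alt}
\sum_{n\in\{0,1\}^3}(-1)^{n_1+n_2+n_3}\,c_{n_1Y_1+n_2Y_2+n_3Y_3}
\end{equation}
lies in a fixed small space.

An automorphism of $T$ congruent to $1$ modulo $2$ is an involution which splits the lattice orthogonally. It is therefore $\pm1$ on $D_4$ and on each copy of $\Z$. A nonempty sum of the $Y_l$ is nonzero, has rank at most three, and has image in $D_4/2D_4$. So it does not come from such an automorphism. The eight exponents in \eqref{alt} are thus inequivalent under the level four subgroup, and they have trivial stabilizers in it. For cusp forms of weight ${\rm Sym}^j\otimes\det^k$ with suitable large $k$, the sum \eqref{alt} can therefore be $\rho(A^t)v$ for an arbitrary $v$. By $(*)$, the subalgebra cannot contain the components of all these forms.

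\subsection{Proof of Theorem \ref{main}}
Part \ref{m1} is \eqref{key}, with $f_j=g_j/(\Delta\chi)$. Part \ref{m2} follows from \S\ref{s52}, since enlarging $\Gamma$ makes $\DM(\Gamma)$ smaller. Part \ref{m3} is proved in \S\ref{s53}. Part \ref{m4} is Proposition \ref{four} for $g\leq3$ and \S\ref{s73} for $g\geq4$. Part \ref{m5} is proved in \S\ref{s72}. \qed

\section{Final comments}
We have not made the denominators or the degree $d$ explicit. In genus two, part \ref{m3} shows that a fixed power of $\chi_{10}$ is a denominator, and the vector fields of \cite{CMY} may help to find the least one. Part \ref{m4} does not address forms of small weight.

The generators in parts \ref{m1} and \ref{m2} have weight $1/2$ and carry a multiplier. By part \ref{m5}, generators lying in $\DM(\Sp(2g,\Z))$ itself would also need a denominator. We do not know whether finitely many such generators and one denominator suffice.

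\end{document}
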